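# Minimal differential primary decompositions from the Artin–Rees lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Sturmfels showed that, over a perfect field, the least number of operators in a differential primary decomposition is the arithmetic multiplicity. We give a short, self-contained proof. Existence follows from one application of the Artin–Rees lemma, and the lower bound follows by counting polynomials. The proof treats ideals and modules together and works over every field.

## 1. The theorem

Let $K$ be a field and $R$ a $K$-algebra essentially of finite type. For a $K$-linear map $\delta$ between $R$-modules and $r\in R$, put
$$(\operatorname{ad}_r\delta)(u)=\delta(ru)-r\delta(u).$$
The map $\delta$ is a *differential operator of order less than $n$* if $\operatorname{ad}_{r_1}\cdots\operatorname{ad}_{r_n}\delta=0$ for all $r_1,\dots,r_n\in R$. We write $\delta_{\mathfrak p}$ for its localization at a prime $\mathfrak p$, and $k(\mathfrak p)$ for the fraction field of $R/\mathfrak p$.

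Let $U\subseteq M$ be finitely generated $R$-modules and put $N=M/U$. Define
$$H(\mathfrak p)=(0:_N\mathfrak p^\infty)_{\mathfrak p}\subseteq N_{\mathfrak p},\qquad m(\mathfrak p)=\operatorname{length}_{R_{\mathfrak p}}H(\mathfrak p).$$
Thus $H(\mathfrak p)$ is the largest submodule of finite length in $N_{\mathfrak p}$. The *arithmetic multiplicity* of $U$ is $\sum_{\mathfrak p\in\operatorname{Ass}N}m(\mathfrak p)$.

For each $\mathfrak q\in\operatorname{Ass}N$, let $\mathfrak A_{\mathfrak q}$ be a finite set of differential operators $M\to R/\mathfrak q$. Following [CS, Definitions 3.2 and 4.1], this family is a *differential primary decomposition* of $U$ if, for every $\mathfrak p\in\operatorname{Ass}N$,
$$U_{\mathfrak p}=\{u\in M_{\mathfrak p}:\ \delta_{\mathfrak p}(u)=0\text{ for all }\delta\in\mathfrak A_{\mathfrak q}\text{ with }\mathfrak q\subseteq\mathfrak p\}.\tag{1}$$
The maps $R/\mathfrak q\to k(\mathfrak q)$ and $N\to\bigoplus_{\mathfrak p\in\operatorname{Ass}N}N_{\mathfrak p}$ are injective. Hence (1) implies the membership test
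$$U=\{u\in M:\ \delta(u)=0\text{ for all }\delta\in\mathfrak A_{\mathfrak q}\text{ and all }\mathfrak q\in\operatorname{Ass}N\}.\tag{2}$$

**Theorem.** *Let $K$ be any field.*

*(i) $U$ has a differential primary decomposition with $|\mathfrak A_{\mathfrak p}|=m(\mathfrak p)$ for all $\mathfrak p\in\operatorname{Ass}N$.*

*(ii) Every family satisfying (2), and in particular every differential primary decomposition, has $|\mathfrak A_{\mathfrak p}|\ge m(\mathfrak p)$ for all $\mathfrak p\in\operatorname{Ass}N$.*

*Consequently, the least size of a differential primary decomposition is the arithmetic multiplicity.*

### Previous results

The description of primary submodules by differential operators goes back to Macaulay, Gröbner, Ehrenpreis and Palamodov. Algebraic treatments were given by Brumfiel [B], Oberst [O] and Cid-Ruiz [C]. The results of [C] give finite sets of operators over any field, without the optimal count above.

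For perfect $K$, part (i) and the lower bound for families satisfying (1) are the main theorem of Cid-Ruiz and Sturmfels. This is [CS, Theorem 3.6] for ideals, where $M=R$, and [CS, Theorem 4.6] for modules. Their existence proof runs as follows:

1. It fixes a primary decomposition and inducts over the associated primes.
2. It enlarges the ground field to make the residue extension separable algebraic.
3. It imports from [B, C] a comparison isomorphism for truncated local rings, and a duality between primary submodules and bimodules of operators.
4. It chooses compatible bases in a tower of dual spaces and passes to the limit.

Chen and Cid-Ruiz [CC] and Ait El Manssour, Härkönen and Sturmfels [AHS] develop algorithms based on this theorem for polynomial rings in characteristic zero. The shortest treatment I know is by Chen, Härkönen and Leykin [CHL], who obtain a membership test for polynomial ideals in characteristic zero from "excess dual spaces". They use primary decomposition, a quoted duality theorem and induction over the associated primes. They refer to [CS] for the link with arithmetic multiplicity and do not prove the lower bound.

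### What is new

The proof below uses none of the four steps just listed. Each operator is obtained by extending a single $R$-linear map, independently of all the other operators. Besides elementary facts on localization, associated primes and transcendence bases, the only input is the following form of the Artin–Rees lemma [M, Theorem 8.5]:

> If $C$ is a Noetherian ring, $\Delta$ is an ideal, and $Y\subseteq X$ are finitely generated $C$-modules, then $Y\cap\Delta^nX\subseteq\Delta Y$ for some $n$.

The statement is also stronger in two ways, both new as far as I know. The field need not be perfect, and the lower bound needs only (2).

Sections 2–4 contain the whole proof. Section 5 recovers the variants for smooth algebras and polynomial rings. Section 6 explains why the Theorem is not contradicted by [CS, Example 4.8], and identifies a faulty step in the original lower-bound argument that Section 4 replaces.

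## 2. Two elementary facts

**Localization.** Definition (1) presupposes the standard fact that a differential operator $N\to N'$ extends to a differential operator $W^{-1}N\to W^{-1}N'$ for every multiplicative set $W\subseteq R$ [EGA, §16.8].

This extension is unique. Indeed, suppose that a differential operator $\varepsilon:W^{-1}N\to W^{-1}N'$ vanishes on the image of $N$. Then so does $\operatorname{ad}_w\varepsilon$ for $w\in W$, so $\operatorname{ad}_w\varepsilon=0$ by induction on the order. Thus $w\,\varepsilon(u/w)=\varepsilon(u/1)=0$, and $\varepsilon=0$.

By uniqueness, localization of operators is transitive. It also agrees with ordinary localization on any submodule where the operator is $R$-linear. In particular, operators on $M$ that kill $U$ are the same as operators on $N$, compatibly with localization. So in Sections 3 and 4 we may assume that **$U=0$ and $M=N$**.

**The binomial formula.** Precomposition with $r$ is the sum of postcomposition with $r$ and $\operatorname{ad}_r$, and all these operations commute. Let $\delta$ have order less than $n$ and let $t=(t_1,\dots,t_d)\in R^d$. In multi-index notation, the binomial theorem gives
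$$\delta(t^\alpha u)=\sum_{\beta\le\alpha,\ |\beta|<n}\binom{\alpha}{\beta}\,t^{\alpha-\beta}\,(\operatorname{ad}_t^\beta\delta)(u).\tag{3}$$

## 3. Existence

**Extension Lemma.** *Let $S\subseteq N$ be finitely generated $R$-modules, $\mathfrak p$ a prime, and $\varphi:S\to k(\mathfrak p)$ an $R$-linear map. There are a differential operator $\delta:N\to R/\mathfrak p$ and a nonzero $b\in R/\mathfrak p$ with $\delta|_S=b\varphi$.*

*Proof.* Put $B=R/\mathfrak p$, $F=k(\mathfrak p)$ and $C=B\otimes_KR$. The ring $C$ is essentially of finite type over $K$, hence Noetherian. Let $\Delta$ be the kernel of the multiplication map $\mu:C\to B$. Since $K$ is a field, we have an inclusion of finitely generated $C$-modules
$$Y=B\otimes_KS\ \subseteq\ X=B\otimes_KN.$$

Define $\lambda:Y\to F$ by $\lambda(a\otimes u)=a\varphi(u)$. Then $\lambda(cy)=\mu(c)\lambda(y)$ for $c\in C$ and $y\in Y$, so $\lambda$ kills $\Delta Y$. By Artin–Rees, it kills $Y\cap\Delta^nX$ for some $n$. It therefore descends to the image of $Y$ in $\overline X=X/\Delta^nX$.

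Extend it to a $B$-linear map $\lambda:\overline X\to F$. This is possible because, after tensoring with the fraction field $F$ of $B$, we are extending a linear form from a subspace of a vector space.

Each $\Delta^iX/\Delta^{i+1}X$ is finitely generated over $C/\Delta=B$, so $\overline X$ is finitely generated over $B$. Hence $b\lambda(\overline X)\subseteq B$ for some nonzero $b\in B$. Put
$$\delta(u)=b\,\lambda\big(\overline{1\otimes u}\big).$$
Then $\delta:N\to B$ is $K$-linear and $\delta|_S=b\varphi$. Applying $\operatorname{ad}_r$ multiplies the argument of $\lambda$ by $1\otimes r-\bar r\otimes1\in\Delta$. Since $\Delta^n\overline X=0$, the map $\delta$ is a differential operator of order less than $n$. ∎

**Proof of Theorem (i).** Fix $\mathfrak p\in\operatorname{Ass}N$ and put $\ell=m(\mathfrak p)$. Choose a composition series
$$0=H_0\subset H_1\subset\dots\subset H_\ell=H(\mathfrak p)$$
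and $R_{\mathfrak p}$-linear maps $\pi_j:H_j\to k(\mathfrak p)$ with kernel $H_{j-1}$. Let $S_j\subseteq N$ be the preimage of $H_j$, so that $(S_j)_{\mathfrak p}=H_j$.

Apply the lemma to the composite $S_j\to H_j\to k(\mathfrak p)$. We obtain an operator $\delta_j:N\to R/\mathfrak p$ whose localization at $\mathfrak p$ restricts on $H_j$ to a nonzero multiple of $\pi_j$. These $\ell$ operators are distinct, because $(\delta_j)_{\mathfrak p}$ kills $H_{j-1}$ but not $H_j$. Put $\mathfrak A_{\mathfrak p}=\{\delta_1,\dots,\delta_\ell\}$. Every nonzero element of $H(\mathfrak p)$ lies in some $H_j\setminus H_{j-1}$, so
$$\text{for each }0\ne h\in H(\mathfrak p)\text{ there is }\delta\in\mathfrak A_{\mathfrak p}\text{ with }\delta_{\mathfrak p}(h)\ne0.\tag{4}$$

Do this for every associated prime. To verify (1), let $\mathfrak p\in\operatorname{Ass}N$ and $0\ne u\in N_{\mathfrak p}$. Choose a prime $\mathfrak q\subseteq\mathfrak p$ minimal such that the image $h$ of $u$ in $N_{\mathfrak q}$ is nonzero. Then $R_{\mathfrak q}h$ is supported only at the maximal ideal of $R_{\mathfrak q}$. Hence $h\in H(\mathfrak q)$ and $\mathfrak q\in\operatorname{Ass}N$.

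By (4), some $\delta\in\mathfrak A_{\mathfrak q}$ has $\delta_{\mathfrak q}(h)\neq0$. But $\delta_{\mathfrak q}(h)$ is the image of $\delta_{\mathfrak p}(u)$ in $k(\mathfrak q)$, so $\delta_{\mathfrak p}(u)\ne0$. This proves (1). ∎

## 4. The lower bound

**Proof of Theorem (ii).** Assume (2), so the operators have no common zero in $N$ other than $0$. Let $n\ge1$ exceed all their orders. Fix $\mathfrak p\in\operatorname{Ass}N$ and put
$$F=k(\mathfrak p),\qquad T=(0:_N\mathfrak p^\infty),\qquad \ell=m(\mathfrak p),\qquad s=|\mathfrak A_{\mathfrak p}|.$$
Let $D:N\to F^s$ be the operator whose components are the elements of $\mathfrak A_{\mathfrak p}$.

*Step 1: $D$ is injective on $aT$ for some $a\in R\setminus\mathfrak p$.* Let $\mathfrak q\ne\mathfrak p$ be an associated prime.

- If $\mathfrak q\subsetneq\mathfrak p$, then $T_{\mathfrak q}=0$. Since $R/\mathfrak q\subseteq k(\mathfrak q)$, localizing at $\mathfrak q$ shows that every $\delta\in\mathfrak A_{\mathfrak q}$ kills $T$.
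- If $\mathfrak q\not\subseteq\mathfrak p$, choose $a_{\mathfrak q}\in\mathfrak q\setminus\mathfrak p$. Since $a_{\mathfrak q}$ kills $R/\mathfrak q$, formula (3) with $t=a_{\mathfrak q}$ and $\alpha=n$ shows that every $\delta\in\mathfrak A_{\mathfrak q}$ kills $a_{\mathfrak q}^nN$.

Let $a$ be the product of these $a_{\mathfrak q}^n$. All operators attached to primes other than $\mathfrak p$ vanish on $aT$, so $D$ is injective there.

*Step 2: counting.* Choose $t_1,\dots,t_d\in R$ whose residues form a transcendence basis of $F/K$. Nonzero polynomials in $t$ lie outside $\mathfrak p$, so $L=K(t)$ is a subfield of $R_{\mathfrak p}$. The degree $e=[F:L]$ is finite, and $T_{\mathfrak p}=H(\mathfrak p)$ has dimension $e\ell$ over $L$.

An $L$-basis of $T_{\mathfrak p}$ remains a basis when multiplied by a unit of $R_{\mathfrak p}$. Multiplying one by a common denominator and by $a$, we find $u_1,\dots,u_{e\ell}\in aT$ whose images form an $L$-basis of $T_{\mathfrak p}$.

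For $k\ge1$, let $P_k\subseteq K[t]$ be the space of polynomials of degree less than $k$ in each variable. It has dimension $k^d$; when $d=0$, it is $K$. Hence
$$V_k=P_ku_1+\dots+P_ku_{e\ell}\subseteq aT\qquad\text{has}\qquad\dim_KV_k=e\ell\,k^d.$$

Identify $F^s$ with $L^{es}$ as an $L$-vector space. The finitely many vectors $(\operatorname{ad}_t^\beta D)(u_i)$ with $|\beta|<n$ all lie in $g^{-1}(P_c)^{\oplus es}$, for some nonzero $g\in K[t]$ and some $c\ge1$. By (3),
$$D(V_k)\subseteq g^{-1}(P_{k+c})^{\oplus es}\qquad\text{for all }k.$$
Since $D$ is $K$-linear and injective on $V_k$,
$$e\ell\,k^d\le es\,(k+c)^d.$$
Dividing by $ek^d$ and letting $k\to\infty$ gives $\ell\le s$. ∎

## 5. Operators with values in $R$

The two variants of the theorem in [CS] also follow.

**Smooth algebras** [CS, Corollary 4.7]. Suppose that $R$ is formally smooth over $K$ and $M$ is free. Operators of order at most $n$ on $M$ correspond to $R$-linear maps out of its module of $n$-th principal parts. Under these hypotheses that module is projective [EGA, 16.8.4 and §16.10]. So, as in [CS], every operator $M\to R/\mathfrak p$ lifts to an operator $M\to R$. The Theorem therefore holds, over any field, with operators $\delta:M\to R$ and conditions $\delta(u)\in\mathfrak p$.

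**Polynomial rings** [CS, Theorem 5.3]. Let $R=K[x_1,\dots,x_r]$ with $\operatorname{char}K=0$, and let $N=R/I$. For each $\mathfrak p\in\operatorname{Ass}N$, fix a set $\mathcal S$ of variables whose residues form a transcendence basis of $k(\mathfrak p)/K$. We show that $\mathfrak A_{\mathfrak p}$ can be chosen in $R\langle\partial_{x_i}:x_i\notin\mathcal S\rangle$.

Apply the Extension Lemma over the field $K(\mathcal S)$ to the ring $R_{\mathfrak p}$, the modules $H_j\subseteq N_{\mathfrak p}$ and the map $\pi_j$. Compose the resulting operator with $R\to N_{\mathfrak p}$ to get a $K[\mathcal S]$-linear operator $\varepsilon:R\to k(\mathfrak p)$. Formula (3) with $t=x$ and $u=1$ expresses it as a finite sum
$$\varepsilon=\sum_\beta c_\beta\,\frac{\partial^\beta}{\beta!},\qquad c_\beta=(\operatorname{ad}_x^\beta\varepsilon)(1)\in k(\mathfrak p).$$
Here $c_\beta=0$ whenever $\beta$ involves a variable in $\mathcal S$. Clear denominators and lift the coefficients to $R$. Modulo $\mathfrak p$, the resulting operators kill $I$ and satisfy (4), so (1) follows as before.

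The condition in [CS, Definition 5.2] is the contraction of (1) to $R$. It implies (2), so Theorem (ii) gives the lower bound in this setting too.

## 6. Three remarks

**Imperfect fields.** Example 4.8 of [CS] asserts that perfectness is necessary. It takes $K=\mathbb F_p(c)$, $R=K[x]$ and $g=x^p-c$, and states that $(g^2)$ requires $p+1$ operators, although its multiplicity is $2$.

In fact two suffice. Let $\partial^{[p]}$ be the divided-power operator $x^j\mapsto\binom jp x^{j-p}$. The Leibniz rule gives $\partial^{[p]}(gh)=h+g\,\partial^{[p]}h$. Therefore, both in $R$ and in $R_{(g)}$,
$$f\in(g^2)\iff f\in(g)\ \text{ and }\ \partial^{[p]}f\in(g).$$
The number $p+1$ is the dimension, over the residue field, of the bimodule generated by these two operators. Definition (1) does not require the operators to span a bimodule.

**The original lower-bound argument.** The last display in the proof of [CS, Theorem 3.6(ii)] uses the inequality $|\mathfrak A_{\mathfrak p}|\ge\dim_{k(\mathfrak p)}\mathcal G$. There $\mathcal G$ is the bimodule generated by the localized operators, restricted to $(I:\mathfrak p^\infty)_{\mathfrak p}$.

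This inequality can fail. Take $R=\mathbb Q[t]$ and $I=0$. The operator $1+\partial_t$ is injective on $\mathbb Q(t)$, so by itself it is a differential primary decomposition. But $\mathcal G$ also contains $\operatorname{ad}_t(1+\partial_t)=1$, and has dimension $2$. The operators need not be linear over $K(t)$, which is why Section 4 counts dimensions over $K$.

**Condition (2) is strictly weaker than (1).** For the same $R$ and $I$, the operator $1+t\partial_t$ is injective on $\mathbb Q[t]$ but kills $1/t$. So Theorem (ii) covers families that are not differential primary decompositions. It bounds the number of operators in any membership test of the form (2), which is the setting of Problem (b) in the introduction of [CS].

## Sources of the ideas

The statement, and the central role of $H(\mathfrak p)$, come from [CS]. Producing operators from a tensor product modulo powers of the diagonal ideal is Grothendieck's construction of principal parts [EGA], which was applied to primary ideals in [B, C]. The use of Artin–Rees is modelled on the standard proof that, over a Noetherian ring, the $\Delta$-power torsion of an injective module is injective [H, Lemma III.3.2]. The count in Section 4 adapts the classical argument that domains of polynomial growth satisfy the Ore condition; see [KL].
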